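\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\F{{\mathbb F}}

\title{Asymptotics for Berge-$K_{2,t}$ in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Berge-$F$} is a hypergraph formed by enlarging the edges of a graph $F$ to distinct hyperedges. Let $ex_r(n,\cF)$ be the largest size of an $n$-vertex $r$-uniform hypergraph with no Berge-$F$ for $F\in\cF$. Gerbner, Methuku and Vizer found the leading constant for $K_{2,t}$ when $r=3$. We treat every $r\ge 3$. For linear hypergraphs we prove that
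$$ex_r(n,\{C_2,K_{2,t}\})=(1+o(1))\frac{\sqrt{t-1}}{r(r-1)}\,n^{3/2}$$
for each fixed $t\ge2$ such that $t-1$ is divisible by a constant $\lambda_r$. One can take $\lambda_3=1$, which answers a question of these authors. Without the assumption of linearity we show that
$$ex_r(n,K_{2,t})=(1+o_t(1))\frac{\sqrt{t-1}}{r(r-1)}\binom{t-1}{r-2}n^{3/2},$$
and that for every prime power $t\ge r+1$ this constant is exactly the upper limit of $ex_r(n,K_{2,t})/n^{3/2}$.

We also prove that $ex_r(n,K_{3,t})=\Theta(n^2)$ for every $r\ge 3$ and all large $t$. This settles the case $s=3$ of a question of Zhang and Ge on cliques in $K_{s,t}$-free graphs, for large $t$.
\end{abstract}

\noindent{\bf Keywords:} Berge hypergraph, linear hypergraph, generalized Tur\'an number, Hadamard matrix

\noindent{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05C65, 05B20

\section{Introduction}

The graphs $K_{2,t}$ are among the few bipartite graphs with a cycle whose Tur\'an number is known asymptotically. This makes them a natural place to look for sharp results on degenerate hypergraph problems.

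Following Gerbner and Palmer \cite{GP1}, a hypergraph is a \emph{Berge-$F$} if its hyperedges can be matched bijectively with the edges of $F$ so that each edge lies in its hyperedge. We regard $C_2$ as a pair of parallel edges. Thus a hypergraph has no Berge-$C_2$ exactly when it is \emph{linear}, that is, when two hyperedges never share two vertices.

\begin{defn}
For a family $\cF$, let $ex_r(n,\cF)$ be the largest number of hyperedges in an $r$-uniform hypergraph on $n$ vertices that contains no Berge-$F$ with $F\in\cF$. We write $ex_r(n,F)$ if $\cF=\{F\}$, and omit the subscript if $r=2$. Let $ex(n,K_r,F)$ be the largest number of copies of $K_r$ in an $F$-free graph on $n$ vertices.
\end{defn}

Gerbner, Methuku and Vizer \cite{GMV} proved upper bounds on $ex_r(n,K_{2,t})$ and on $ex_r(n,\{C_2,K_{2,t}\})$ for all $r$. For $r=3$ they showed that the first is asymptotically sharp when $t\ge7$, and that the second becomes sharp as $t\to\infty$. Both constructions use the triangles of F\"uredi's extremal $K_{2,t}$-free graph.

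The case $r\ge4$ is different in nature. A random graph with $\Theta(n^{3/2})$ edges has $\Theta(n^{3/2})$ triangles, but only $O(n)$ copies of $K_4$. To match the upper bounds, we look for a $K_{2,t}$-free graph that has almost the maximum number of edges and is also a union of large cliques. The purpose of this paper is to construct such graphs.

We start from graphs defined by parabolas over a finite field. Two parabolas with different leading coefficients have one common point on average, but often they have two. This costs a factor of about two in $t$ in earlier constructions. We choose the coefficients so that the quadratic characters of the discriminants are governed by a conference matrix or a Hadamard matrix. By orthogonality, the deviations from the average then cancel for all pairs of vertices simultaneously.

\subsubsection*{Structure of the paper and notation}
Section \ref{history} collects earlier results, and Section \ref{results} presents the new ones. The theorems on general hypergraphs are proved in Section \ref{general}, and those on linear hypergraphs in Section \ref{linear}. Section \ref{remarks} describes what remains open.

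The \emph{shadow} of a hypergraph is the graph of all pairs contained in a hyperedge. A graph has \emph{codegree at most $\lambda$} if any two distinct vertices have at most $\lambda$ common neighbors. If the shadow of $\cH$ has codegree at most $t-1$, then $\cH$ has no Berge-$K_{2,t}$.

The notation $o(1)$ refers to $n\to\infty$ with $r$ and $t$ fixed. We write $o_t(1)$ for a quantity $\varepsilon(n,t)$ with $\lim_{t\to\infty}\limsup_{n\to\infty}|\varepsilon(n,t)|=0$, for fixed $r$. For odd $q$, the quadratic character of $\F_q$ is $\chi$, with $\chi(0)=0$. Finally, put
$$c_{r,t}:=\frac{\sqrt{t-1}}{r(r-1)}\binom{t-1}{r-2}.$$

\section{History, known results}\label{history}

The graph case is due to F\"uredi.

\begin{thm}[\cite{F}]
For every $t\ge2$ we have $ex(n,K_{2,t})=(1+o(1))\frac12\sqrt{t-1}\,n^{3/2}$.
\end{thm}

\noindent
An edge of a $K_{2,t}$-free graph lies in at most $\binom{t-1}{r-2}$ copies of $K_r$. Hence
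\begin{equation}\label{cliqueupper}
ex(n,K_r,K_{2,t})\le(c_{r,t}+o(1))n^{3/2}.
\end{equation}
Alon and Shikhelman \cite{AS} showed that equality holds for $r=3$. They also proved the following.

\begin{thm}[\cite{AS}]\label{as}
For fixed $s\ge2$ and $r,t\ge s$ we have $ex(n,K_r,K_{s,t})=O(n^{(s+1)/2})$.
\end{thm}

\noindent
By a result of Ma, Yuan and Zhang \cite{MYZ}, this order of magnitude is correct for $r\in\{s,s+1\}$ and large $t$. Zhang and Ge \cite{ZG} showed that it is correct for $s=2$ and $t\ge2r-3$, and asked whether it is correct when $3\le s<r-1$.

\subsection{Tur\'an-type results for Berge hypergraphs}

Counting cliques is related to the Berge problem by an inequality of Gerbner and Palmer.

\begin{thm}[\cite{GP2}]\label{gp}
For every graph $F$,
$$ex(n,K_r,F)\le ex_r(n,F)\le ex(n,K_r,F)+ex(n,F).$$
\end{thm}

\noindent
The next bound was proved in \cite{GMV} for $t$ large in terms of $r$. Gerbner, Methuku and Palmer extended it to the stated range.

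\begin{thm}[\cite{GMP,GMV}]\label{upper}
If $r\ge3$ and $t\ge r+1$, then $ex_r(n,K_{2,t})\le(c_{r,t}+o(1))n^{3/2}$.
\end{thm}

\noindent
For $r\ge4$ the lower bound in \cite{GMV} has the constant $\sqrt{t-1}/r^{3/2}$. A better one can be read off from the constructions of Timmons \cite{T} and of Zhang and Ge \cite{ZG}, which contain cliques of order about $t/2$. For large $t$ they give about $2^{3/2-r}c_{r,t}$.

For linear hypergraphs, Gerbner, Methuku and Vizer obtained the following.

\begin{thm}[\cite{GMV}]\label{linupper}
For all $r,t\ge2$,
$$ex_r(n,\{C_2,K_{2,t}\})\le\frac{\sqrt{t-1}}{r(r-1)}n^{3/2}+O(n).$$
\end{thm}

\noindent
For $r=3$ and $t=2$ this is matched by a construction of Lazebnik and Verstra\"ete \cite{LV}. For $r=3$ and large $t$ it is matched in \cite{GMV} up to a factor $1-O(t^{-1/2}\ln^{3/2}t)$, and the asymptotics for each fixed $t\ge3$ is posed there as an open problem. For general $r$, Timmons \cite{T} gave lower bounds of order $n^{3/2}$ with smaller constants. He also proved that $ex_r(n,\{C_2,C_3,K_{2,t}\})=\Theta(n^{3/2})$ for $t\ge2r-3$. To our knowledge, neither Theorem \ref{upper} nor Theorem \ref{linupper} had been shown to be sharp for any $r\ge4$, even as $t\to\infty$.

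\section{Our results}\label{results}

\subsection{Asymptotics for Berge-$K_{2,t}$}

We begin with two lower bounds on the number of cliques.

\begin{thm}\label{cliques}
Let $r\ge3$.

(a) If $p$ is an odd prime power with $r-1\le p\le t-1$, then
$$ex(n,K_r,K_{2,t})\ge(1+o(1))\binom{p+1}{r}\left(\frac{n}{p+1}\right)^{3/2}.$$

(b) If $t\ge r-1$ is a prime power and $n=(t^{2m}-1)/(t-1)$ for an integer $m\ge1$, then
$$ex(n,K_r,K_{2,t})\ge c_{r,t}\,n^{3/2}.$$
\end{thm}

\begin{cor}\label{berge}
For every $r\ge3$,
$$ex_r(n,K_{2,t})=(1+o_t(1))\,c_{r,t}\,n^{3/2}.$$
If $t\ge r+1$ is a prime power, then
$$\limsup_{n\to\infty}\frac{ex_r(n,K_{2,t})}{n^{3/2}}=c_{r,t}.$$
Both statements also hold for $ex(n,K_r,K_{2,t})$.
\end{cor}

\begin{proof}
Let $p$ be the largest prime below $t$. Then $p/t\to1$ as $t\to\infty$, so both $\binom{p+1}{r}(p+1)^{-3/2}$ and $c_{r,t}$ are asymptotic to $t^{r-3/2}/r!$. Now combine Theorem \ref{cliques} with Theorems \ref{gp} and \ref{upper}.
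\end{proof}

\subsection{The order of magnitude for Berge-$K_{3,t}$}

The following theorem answers the question of Zhang and Ge for $s=3$ and large $t$.

\begin{thm}\label{k3t}
For every $r\ge3$ there is a $t_0$ such that for all $t\ge t_0$,
$$ex(n,K_r,K_{3,t})=\Theta(n^2)\qquad\text{and}\qquad ex_r(n,K_{3,t})=\Theta(n^2).$$
\end{thm}

\subsection{Asymptotics in the linear case}

Our main result gives exact asymptotics in every uniformity, with $t$ fixed and with no restriction on $n$.

\begin{thm}\label{main}
For every $r\ge3$ there is a positive integer $\lambda_r$ such that, whenever $t\ge2$ and $\lambda_r$ divides $t-1$,
$$ex_r(n,\{C_2,K_{2,t}\})=(1+o(1))\frac{\sqrt{t-1}}{r(r-1)}\,n^{3/2}.$$
One can take $\lambda_3=1$.
\end{thm}

\noindent
In particular, the problem from \cite{GMV} mentioned above is solved for every $t$. The hypergraphs we construct have $K_{2,t}$-free shadows. So, for these $t$, F\"uredi's bound is asymptotically attained by an edge-disjoint union of copies of $K_r$. Rounding $t-1$ down to a multiple of $\lambda_r$ determines the constant for all other $t$ up to a factor $1-O_r(1/t)$.

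\begin{cor}
For all $r\ge3$ and $t>\lambda_r$,
$$(1+o(1))\frac{\sqrt{t-\lambda_r}}{r(r-1)}n^{3/2}\le ex_r(n,\{C_2,K_{2,t}\})\le(1+o(1))\frac{\sqrt{t-1}}{r(r-1)}n^{3/2}.$$
\end{cor}

\noindent
For the order of magnitude, the condition $t\ge2r-3$ of \cite{T,ZG} can be weakened.

\begin{thm}\label{order}
If $r\ge3$ and $t\ge r-1$, then $ex_r(n,\{C_2,C_3,K_{2,t}\})$ and $ex(n,K_r,K_{2,t})$ are both $\Theta(n^{3/2})$.
\end{thm}

\noindent
For the number of cliques this range is best possible, since $K_r$ contains $K_{2,r-2}$.

\section{Proofs of the results about general $r$-uniform hypergraphs}\label{general}

We need two facts about finite fields, which will be used again in Section \ref{linear}. The first is standard.

\begin{lemma}\label{signs}
Fix $m$ and let $q$ be a sufficiently large prime. For any distinct $z_1,\dots,z_m\in\F_q$ and any $\varepsilon_1,\dots,\varepsilon_m\in\{1,-1\}$, at least $q/2^{m+1}$ elements $\theta\in\F_q$ satisfy $\chi(\theta-z_i)=\varepsilon_i$ for all $i$.
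\end{lemma}

\begin{proof}
Up to an error of at most $m$, their number is $2^{-m}\sum_\theta\prod_i(1+\varepsilon_i\chi(\theta-z_i))$. Weil's bound \cite[Theorem 5.41]{LN} gives $|\sum_\theta\chi(f(\theta))|\le(\deg f-1)\sqrt q$ for every nonconstant squarefree monic $f$. Expanding the product, we get $q/2^m+O_m(\sqrt q)$.
\end{proof}

\begin{lemma}\label{parabolas}
Let $q$ be odd and $\theta,\alpha,\beta,X,X',y,y'\in\F_q$, with $\theta\notin\{\alpha,\beta\}$. Let $N$ be the number of pairs $(z,w)\in\F_q^2$ with
$$w-y=\frac{(z-X)^2}{\theta-\alpha}\qquad\text{and}\qquad w-y'=\frac{(z-X')^2}{\theta-\beta}.$$

(i) If $\alpha=\beta$ and $(X,y)\ne(X',y')$, then $N\le1$.

(ii) If $\alpha\ne\beta$, then $N=1+\chi(\theta-\alpha)\chi(\theta-\beta)\chi(\Delta)$, where
$$\Delta=(X-X')^2-(\alpha-\beta)(y-y').$$
\end{lemma}

\begin{proof}
Put $P=\theta-\alpha$ and $R=\theta-\beta$. Eliminating $w$ gives
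$$R(z-X)^2-P(z-X')^2+PR(y-y')=0.$$
In case (i) the left side is a nonzero polynomial in $z$ of degree at most one. In case (ii) it is quadratic, and a quarter of its discriminant is
\[(RX-PX')^2-(R-P)\bigl(RX^2-PX'^2+PR(y-y')\bigr)=PR\Delta.\qedhere\]
\end{proof}

\noindent
The important point is that $\Delta$ does not depend on $\theta$.

Most of our constructions have $n_q\sim Cq^2$ vertices, where $C$ is a constant and $q$ is any large prime in a fixed reduced residue class. By the prime number theorem for arithmetic progressions, for every large $n$ there is such a $q$ with $(1-o(1))n\le n_q\le n$. As we may add isolated vertices, it suffices to prove the asymptotic lower bounds for $n=n_q$.

\subsection{Proof of Theorem \ref{cliques}}

We start with (a). We use the graph of \cite{T,ZG}, which goes back to \cite{AKSV,TV}, with a special choice of its parameters. Cancellation of quadratic characters in a union of parabolas was used earlier, in an approximate form, by Cilleruelo, Ruzsa and Vinuesa \cite{CRV} to construct generalized Sidon sets.

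Let $k=p+1$. Paley \cite{P} constructed a $k\times k$ matrix $M$, with zero diagonal and all other entries $\pm1$, such that
$$M^TM=pI\qquad\text{and}\qquad M^T=(-1)^{(p-1)/2}M.$$
Let $q\equiv p\pmod4$ be a large prime. Using Lemma \ref{signs}, choose $\theta_1,\dots,\theta_k\in\F_q$ one after another so that $\chi(\theta_c-\theta_a)=M_{ca}$ whenever $a<c$. These elements are distinct. Since $\chi(-1)=(-1)^{(p-1)/2}$, the same equality holds for all $a$ and $c$.

Let $G$ have vertex set $[k]\times\F_q^2$, and join $(a,x,y)$ to $(b,x',y')$ if $a\ne b$ and
$$y-y'=\frac{(x-x')^2}{\theta_a-\theta_b}.$$
Take two distinct vertices $(a,x,y)$ and $(b,x',y')$. If $a=b$, they have at most $k-1$ common neighbors by Lemma \ref{parabolas}(i). If $a\ne b$, then by Lemma \ref{parabolas}(ii) the number of their common neighbors is
$$\sum_{c\ne a,b}\bigl(1+M_{ca}M_{cb}\,\chi(\Delta)\bigr)=k-2.$$
Here we used that $\Delta$ is independent of $c$ and that the columns of $M$ are orthogonal. Hence $G$ has codegree at most $p\le t-1$.

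For every $(X,Y,\sigma)\in\F_q^3$, the set $\{(a,X+\theta_a\sigma,Y+\theta_a\sigma^2):a\in[k]\}$ is a clique. Any two of its vertices determine $(X,Y,\sigma)$. Thus $G$ has $kq^2$ vertices and at least $\binom kr q^3$ copies of $K_r$, which proves (a).

\medskip

For (b) we use the alternating version of F\"uredi's graph, which is one of Mathon's distance-regular graphs (see \cite[Section 12.5]{BCN}). We take its defining subgroup to be the multiplicative group of a subfield.

Let $q=t^m$. The vertices are the classes $[u]=\F_t^*u$ of nonzero vectors $u\in\F_q^2$, and $[u]$ is adjacent to $[v]$ if $\det(u,v)\in\F_t^*$. There are $n=(q^2-1)/(t-1)$ vertices. Every neighbor of $[u]$ has a unique representative $z$ with $\det(u,z)=1$, so the graph is $q$-regular.

Let $[u]\ne[v]$. For each $h\in\F_t^*$, the system $\det(u,z)=1$, $\det(v,z)=h$ has one solution if $u$ and $v$ are independent over $\F_q$, and none otherwise. So the codegree is at most $t-1$.

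If $[u]$ and $[v]$ are adjacent, then the $t+1$ classes in the $\F_t$-span of $u$ and $v$ form a clique, because $\det(au+bv,cu+dv)=(ad-bc)\det(u,v)$. Therefore every edge lies in $\binom{t-1}{r-2}$ copies of $K_r$. The total number of copies is
$$\frac{nq}{r(r-1)}\binom{t-1}{r-2}\ge c_{r,t}\,n^{3/2},$$
as $q\ge\sqrt{(t-1)n}$. \qed

\subsection{Proof of Theorem \ref{k3t}}

By Theorems \ref{as} and \ref{gp} and Bertrand's postulate, it is enough to construct, for every large prime $q$, a $K_{3,t_0}$-free graph with at most $q^3$ vertices and $\Omega(q^6)$ copies of $K_r$. All constants in this proof depend only on $r$.

We use Bukh's random algebraic method \cite{B}. The approach of passing to a sparse subset of a geometry that is rich in the desired subgraph was used for complete bipartite subgraphs in \cite{JLY,PTY}. Here the cliques will come from infinitesimal rigid motions of $3$-space.

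\begin{lemma}[\cite{B}]\label{bukh}
For every $d$ there is a constant $C$ such that any three polynomials on $\F_q^3$ of degree at most $d$ have either at most $C$ or at least $q-C\sqrt q$ common zeros.
\end{lemma}

Put $D=\max\{2r,9\}$, and let $C$ be an integer given by the lemma for $d=D+1$. Let $g:\F_q^3\to\F_q^3$ be a map whose coordinates are independent, uniformly random polynomials of degree at most $D$. By interpolation, the values of $g$ at any $D$ distinct points are independent and uniform. Define a graph $G$ on $\F_q^3$ by joining distinct $u$ and $v$ when
$$(u-v)\cdot(g(u)-g(v))=0.$$

A \emph{motion} is one of the $q^6$ maps $\phi(u)=a\times u+b$, where $a,b\in\F_q^3$ and $\times$ is the cross product. Any set on which $g$ agrees with a motion is a clique of $G$. A motion is determined by its values at three noncollinear points, and exactly $q^3$ motions take a given value at a given point. Call an $r$-set \emph{general} if no three of its points are collinear. Call a motion \emph{rich} if it agrees with $g$ on a general $r$-set.

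\begin{clm}\label{rich}
There is a constant $c>0$ such that, with probability at least $c$, there are at least $cq^6$ rich motions.
\end{clm}

\begin{proof}
Fix a motion and let $Z$ count the general $r$-sets on which it agrees with $g$. Almost all $r$-sets are general, so $\mathbb EZ=(1+o(1))/r!$. For $r\le j\le2r$ there are $O(q^{3j})$ pairs of $r$-sets whose union has size $j$, and each contributes at most $q^{-3j}$ to $\mathbb EZ^2$. So $\mathbb EZ^2=O(1)$, and
$$\Pr(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\ge2c$$
for a constant $c>0$. The number of rich motions is at most $q^6$ and has mean at least $2cq^6$. The claim follows.
\end{proof}

Call a triple of vertices \emph{bad} if it has more than $C$ common neighbors.

\begin{clm}\label{bad}
The expected number of bad triples is $O(q^3)$.
\end{clm}

\begin{proof}
Let $T=\{u_1,u_2,u_3\}$ and $w_i=g(u_i)$. Say that $T$ is \emph{degenerate} if the three vectors $(1,u_i,w_i,u_i\cdot w_i)\in\F_q^8$ are linearly dependent.

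A degenerate triple is collinear, and there are $O(q^7)$ collinear triples. For each of them, the relation $\sum\beta_i(1,u_i)=0$ is unique up to scaling, and all $\beta_i$ are nonzero. The conditions $\sum\beta_iw_i=0$ and $\sum\beta_iu_i\cdot w_i=0$ are four linear equations in $(w_1,w_2,w_3)$. They are independent because the $u_i$ are not all equal. So the expected number of degenerate triples is $O(q^7\cdot q^{-4})=O(q^3)$.

Now fix $T$ and condition on values $w_1,w_2,w_3$ for which it is not degenerate. Let
$$\Omega_T=\{(z,w)\in\F_q^3\times\F_q^3:(z-u_i)\cdot(w-w_i)=0\text{ for }i=1,2,3\}.$$
We show that $|\Omega_T|\le2q^3$. The three equations
$$\tau-w_i\cdot z-u_i\cdot w+u_i\cdot w_i=0$$
in $(z,w,\tau)\in\F_q^7$ define a set $A$ that is empty or an affine $4$-space. The set $\Omega_T$ corresponds to the zeros of $\tau-z\cdot w$ on $A$. If this polynomial vanished on an affine $4$-space, then that space would project injectively to the $(z,w)$-coordinates. The nondegenerate quadratic form $z\cdot w$ would then vanish on a $4$-dimensional subspace of $\F_q^6$, which is impossible. A nonzero polynomial of degree at most two on a $4$-space has at most $2q^3$ zeros, so indeed $|\Omega_T|\le2q^3$.

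The number $N$ of common neighbors of $T$ is the sum, over $z\notin T$, of the indicators of the events $(z,g(z))\in\Omega_T$. Thus $\mathbb EN\le2$. Since $D\ge9$, any six of these events are independent under our conditioning, and so $\mathbb EN^6\le\sum_{j=1}^6j^62^j=O(1)$. If $T$ is bad, then Lemma \ref{bukh}, applied to the polynomials $(z-u_i)\cdot(g(z)-w_i)$, gives $N\ge q/2$. By Markov's inequality this has probability $O(q^{-6})$. Summing over the at most $q^9$ triples completes the proof.
\end{proof}

By Claims \ref{rich} and \ref{bad} and Markov's inequality, we can fix $g$ with at least $cq^6$ rich motions and at most $Bq^3$ bad triples, where $B$ is a constant. For each rich motion choose one general $r$-set on which it agrees with $g$. This gives a family $\cK$ of at least $cq^6$ distinct cliques. Every vertex lies in at most $q^3$ of them, and every triple in at most one.

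Let $L=\lceil6B/c\rceil$. At most $cq^3/2$ vertices lie in more than $L$ bad triples. Remove from $\cK$ the cliques that contain such a vertex, and those that contain a bad triple. At least $cq^6/2-Bq^3$ cliques remain.

Select each vertex of $G$ independently with probability $1/2$. Let $U$ be the set of selected vertices that do not belong to a completely selected bad triple. Then $U$ contains no bad triple, so $G[U]$ is $K_{3,C+1}$-free. For a remaining clique $K$, at most $2rL$ vertices outside $K$ lie in a bad triple meeting $K$. If none of them is selected and all of $K$ is selected, then $K\subseteq U$. This happens with probability at least $2^{-r-2rL}$. Hence for some selection $G[U]$ has $\Omega(q^6)$ copies of $K_r$, and we can take $t_0=\max\{C+1,3\}$. \qed

\section{Proofs of the results about linear $r$-uniform hypergraphs}\label{linear}

\subsection{Proof of Theorem \ref{main} for $r=3$}

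The upper bound in Theorem \ref{main} is Theorem \ref{linupper}, so only constructions are needed. F\"uredi's graph is a quotient by a group of order $t-1$. We also take a quotient, but by a group of automorphisms of a linear hypergraph. This essentially preserves linearity.

\begin{lemma}\label{quotient}
Let $\cH$ be a linear $r$-uniform hypergraph on $N$ vertices whose shadow has codegree at most $\lambda$. Let $\Gamma$ be a group of $d$ automorphisms of $\cH$ acting freely on the vertices. Then there is a linear $r$-uniform hypergraph with $N/d$ vertices and at least $|\cH|/d-(\lambda+1)N$ hyperedges whose shadow has codegree at most $d\lambda$.
\end{lemma}

\begin{proof}
Call an edge $uv$ of the shadow \emph{bad} if, for some $\gamma\in\Gamma\setminus\{1\}$, the vertex $\gamma v$ is equal or adjacent to $u$. This condition is symmetric in $u$ and $v$, and invariant under $\Gamma$. Given $v$ and $\gamma$ there are at most $\lambda+1$ choices for $u$, since $\gamma v\ne v$. Delete every hyperedge containing a bad edge. By linearity we lose at most $(\lambda+1)dN$ hyperedges. The remaining hypergraph $\cH'$ is $\Gamma$-invariant, and each of its hyperedges meets $r$ different orbits. Let $\cH^*$ be its image on the set of orbits.

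Suppose that $e,f\in\cH'$ both meet two given orbits. After replacing $f$ by a translate, we have $u,v\in e$ and $u,\gamma v\in f$ for some $u\ne v$ and $\gamma\in\Gamma$. As $uv$ is not bad, $\gamma=1$, and so $e=f$. Therefore $\cH^*$ is linear, and each of its hyperedges has at most $d$ preimages.

Finally, a common neighbor of distinct orbits $\Gamma u$ and $\Gamma v$ has a representative adjacent to $u$ and to $\gamma v$ for some $\gamma\in\Gamma$. There are at most $d\lambda$ such vertices.
\end{proof}

Let $d=t-1$ and let $q\equiv1\pmod d$ be a large prime. As in \cite{LV}, we take the triangles of a polarity graph. Put $B(u,v)=u_1v_2+u_2v_1$ for $u,v\in\F_q^2$. Let $\cH$ consist of the triples of distinct vectors in $\F_q^2\setminus\{0\}$ in which every pair satisfies $B(u,v)=1$.

For distinct $u$ and $v$, the system $B(u,z)=B(v,z)=1$ has one solution if $u$ and $v$ are independent, and none otherwise. So $\cH$ is linear and its shadow has codegree at most one. There are $q(q^2-1)$ ordered pairs with $B(u,v)=1$. Only $O(q^2)$ of them are dependent or satisfy $B(u,u)=1$ or $B(v,v)=1$, and all the others extend to a hyperedge. Thus $|\cH|=q^3/6-O(q^2)$.

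The maps $(u_1,u_2)\mapsto(\zeta u_1,\zeta^{-1}u_2)$ with $\zeta^d=1$ preserve $B$ and act freely. Lemma \ref{quotient} gives a linear hypergraph with no Berge-$K_{2,t}$, with $n=(q^2-1)/d$ vertices and with
$$\frac{q^3}{6d}-O(q^2)=(1+o(1))\frac{\sqrt{t-1}}6n^{3/2}$$
hyperedges. \qed

\subsection{Proof of Theorem \ref{main} for general $r$}

The graph in Theorem \ref{cliques}(a) is not extremal, because it has no edges inside its parts. We now join every two parts, equal or not, by the same number of parabolic relations. Their signs are rank-one blocks made from the rows of a Hadamard matrix, a device due to Kharaghani \cite{K} in the theory of weighing matrices.

\subsubsection*{The parameters}

By Dirichlet's theorem we can fix a prime $p\equiv-1\pmod{4\binom r2}$ that is large in terms of $r$. Put
$$s=2(p+1),\qquad\ell=\frac{s}{r(r-1)},\qquad\lambda_r=s^3.$$
Since $p\equiv3\pmod4$, there is a Hadamard matrix $H_0$ of order $s/2$, that is, a square $\pm1$ matrix with orthogonal rows \cite{P}. Chowla, Erd\H os and Straus \cite{CES} proved that there are $r-2$ mutually orthogonal Latin squares of every sufficiently large order. Equivalently, there is a set $\cA\subseteq[s]^r$ of $s^2$ vectors whose projection to any two coordinates is a bijection onto $[s]^2$.

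Let $t-1=ds^3$, and let $q\equiv1\pmod{4d}$ be a large prime. In particular $\chi(-1)=1$. Take a generator $\omega$ of $\F_q^*$, and put $g_{h,i}=\omega^{2^{hr+i}}$ for $h\in[\ell]$ and $i\in[r]$. Define
$$S=\{g_{h,j}/g_{h,i}:h\in[\ell],\ i\ne j\},\qquad S^+=\{g_{h,j}/g_{h,i}:h\in[\ell],\ i<j\}.$$
A nonzero integer is a difference of two powers of two in at most one way. So, for large $q$, every $\gamma\in S$ determines its triple $(h,i,j)$, and the squares of the elements of $S\cup\{1\}$ are distinct. Thus $|S|=s$, and $S$ is the disjoint union of $S^+$ and its set of inverses.

Index the rows of $H_0$ as $R_\gamma$, $\gamma\in S^+$. We define a matrix $H$ with rows indexed by $S$ and columns by $[s]$. For $\gamma\in S^+$, row $\gamma$ is $(R_\gamma,R_\gamma)$ and row $\gamma^{-1}$ is $\chi(1-\gamma^2)(R_\gamma,-R_\gamma)$. This is a Hadamard matrix, so both its rows and its columns are orthogonal. Let $\eta(a)=1$ for $a\le s/2$ and $\eta(a)=-1$ otherwise. Since $\chi(1-\gamma^{-2})=\chi(1-\gamma^2)$, we have
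\begin{equation}\label{diagonal}
H(\gamma,a)H(\gamma^{-1},a)=\chi(1-\gamma^2)\,\eta(a)\qquad\text{for all }\gamma\in S,\ a\in[s].
\end{equation}

\begin{clm}\label{theta}
There are $\theta_1,\dots,\theta_s\in\F_q^*$ such that

(i) the elements $\gamma^2\theta_a$, for $\gamma\in S\cup\{1\}$ and $a\in[s]$, are distinct;

(ii) $\chi(\theta_c-\gamma^2\theta_a)=H(\gamma,c)H(\gamma^{-1},a)$ for all $a,c\in[s]$ and $\gamma\in S$.
\end{clm}

\begin{proof}
Suppose that $\theta_1,\dots,\theta_{c-1}$ have been chosen. The elements $0$ and $\gamma^2\theta_a$, for $a<c$ and $\gamma\in S$, are distinct. By Lemma \ref{signs} there are $\Omega(q)$ choices of $\theta_c$ such that $\chi(\theta_c)=\eta(c)$ and (ii) holds for all $a<c$. Condition (i) excludes only $O(1)$ of them, so we can continue.

At the end, (ii) holds for $a=c$ by \eqref{diagonal}. For $a>c$ it holds because
\[\chi(\theta_c-\gamma^2\theta_a)=\chi(\theta_a-\gamma^{-2}\theta_c)=H(\gamma^{-1},a)H(\gamma,c).\qedhere\]
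\end{proof}

\subsubsection*{The graph}

For $\gamma\in S$, define a relation on $[s]\times\F_q^2$ by
$$(c,z,w)\xrightarrow{\ \gamma\ }(a,x,y)\quad\Longleftrightarrow\quad w-y=\frac{(z-\gamma x)^2}{\theta_c-\gamma^2\theta_a}.$$
Dividing the numerator and the denominator by $\gamma^2$ shows that $u\xrightarrow{\gamma}v$ is equivalent to $v\xrightarrow{\gamma^{-1}}u$. Let $G$ be the graph on $V=[s]\times\F_q^*\times\F_q$ in which $u$ and $v$ are adjacent if $u\xrightarrow{\gamma}v$ for some $\gamma\in S$. There are no loops, since $(1-\gamma)x\ne0$ for $x\ne0$. Call an edge $uv$ \emph{multiple} if $u\xrightarrow{\gamma}v$ holds for more than one $\gamma$.

\begin{clm}\label{codegree}
The graph $G$ has codegree at most $s^3$, and it has $O(q^2)$ multiple edges.
\end{clm}

\begin{proof}
Let $u=(a,x,y)$ and $v=(b,x',y')$ be vertices, possibly equal. For $\gamma,\delta\in S$, let $N(\gamma,\delta)$ be the number of $\xi\in[s]\times\F_q^2$ with $\xi\xrightarrow{\gamma}u$ and $\xi\xrightarrow{\delta}v$. We count those with first coordinate $c$ by Lemma \ref{parabolas}, taking
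$$\theta=\theta_c,\quad\alpha=\gamma^2\theta_a,\quad\beta=\delta^2\theta_b,\quad X=\gamma x,\quad X'=\delta x'.$$
By Claim \ref{theta}(i) we have $\theta\notin\{\alpha,\beta\}$, and $\alpha=\beta$ only if $(a,\gamma)=(b,\delta)$. So for $(a,\gamma)\ne(b,\delta)$, Claim \ref{theta}(ii) gives
\begin{equation}\label{count}
N(\gamma,\delta)=s+\chi(\Delta_{\gamma,\delta})\,H(\gamma^{-1},a)H(\delta^{-1},b)\sum_{c=1}^sH(\gamma,c)H(\delta,c),
\end{equation}
where
$$\Delta_{\gamma,\delta}=(\gamma x-\delta x')^2-(\gamma^2\theta_a-\delta^2\theta_b)(y-y').$$

The rows of $H$ are orthogonal, so $N(\gamma,\delta)=s$ whenever $\gamma\ne\delta$. Taking $u=v$, we see that each vertex lies in at most $s^3$ multiple edges. This proves the second assertion.

Now let $u\ne v$, and consider the terms with $\gamma=\delta$. If $a=b$, then $N(\gamma,\gamma)\le s$ by Lemma \ref{parabolas}(i). If $a\ne b$, then $\Delta_{\gamma,\gamma}=\gamma^2\Delta$, where $\Delta=(x-x')^2-(\theta_a-\theta_b)(y-y')$ does not depend on $\gamma$. The columns of $H$ are orthogonal, so \eqref{count} gives
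$$\sum_{\gamma\in S}N(\gamma,\gamma)=s^2+s\chi(\Delta)\sum_{\gamma\in S}H(\gamma^{-1},a)H(\gamma^{-1},b)=s^2.$$
In both cases the number of common neighbors of $u$ and $v$ is at most
\[\sum_{\gamma,\delta\in S}N(\gamma,\delta)\le s(s-1)\cdot s+s^2=s^3.\qedhere\]
\end{proof}

\subsubsection*{The hyperedges}

The group $\F_q^*$ acts freely on $V$ by $\zeta(a,x,y)=(a,\zeta x,\zeta^2y)$, and it preserves each of the relations $\xrightarrow{\gamma}$.

\begin{clm}\label{decomposition}
There is an $\F_q^*$-invariant linear $r$-uniform hypergraph $\cH$ on $V$ whose shadow is contained in $G$, with
$$|\cH|=\frac{s^3q^3}{r(r-1)}-O(q^2).$$
\end{clm}

\begin{proof}
An \emph{index} consists of $h\in[\ell]$, $(a_1,\dots,a_r)\in\cA$ and $(X,Y,\sigma)\in\F_q^3$. There are $\ell s^2q^3=s^3q^3/(r(r-1))$ indices. Given an index, write $g_i=g_{h,i}$ and $\Theta_i=g_i^2\theta_{a_i}$. The $\Theta_i$ are distinct by Claim \ref{theta}(i). Put
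$$v_i=(a_i,x_i,y_i)=\left(a_i,\ \frac{X+\Theta_i\sigma}{g_i},\ Y+\Theta_i\sigma^2\right)\qquad(i\in[r]).$$
Discard the $O(q^2)$ indices for which some $x_i$ is zero. For $i\ne j$ and $\gamma=g_j/g_i$ we have
$$\frac{(x_i-\gamma x_j)^2}{\theta_{a_i}-\gamma^2\theta_{a_j}}=\frac{(g_ix_i-g_jx_j)^2}{\Theta_i-\Theta_j}=(\Theta_i-\Theta_j)\sigma^2=y_i-y_j.$$
Thus $v_i\xrightarrow{\gamma}v_j$. As $G$ has no loops, $v_1,\dots,v_r$ are distinct and form a clique.

The triple $(v_i,v_j,\gamma)$ determines the index. Indeed, $\gamma$ determines $h$, $i$ and $j$. Then $a_i$ and $a_j$ determine the vector in $\cA$. Next, $x_i$ and $x_j$ determine $X$ and $\sigma$, and finally $y_i$ determines $Y$. Consequently an edge of $G$ lies in the cliques of at most $s$ indices, and of at most one if it is not multiple.

Discard every index whose clique contains a multiple edge. By Claim \ref{codegree} there are $O(q^2)$ of these. The cliques of the remaining indices are pairwise edge-disjoint, and we let them be the hyperedges of $\cH$. An element $\zeta\in\F_q^*$ acts on the cliques by $(X,Y,\sigma)\mapsto(\zeta X,\zeta^2Y,\zeta\sigma)$. Both rules for discarding are invariant under this action, so $\cH$ is invariant.
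\end{proof}

Apply Lemma \ref{quotient} to the hypergraph of Claim \ref{decomposition}, with $\lambda=s^3$ and with $\Gamma$ the subgroup of order $d$ in $\F_q^*$. We obtain a linear $r$-uniform hypergraph on $n=sq(q-1)/d$ vertices whose shadow has codegree at most $ds^3=t-1$. The number of its hyperedges is at least
$$\frac{s^3q^3}{d\,r(r-1)}-O(q^2)=(1+o(1))\frac{\sqrt{ds^3}}{r(r-1)}\left(\frac{sq^2}{d}\right)^{3/2}=(1+o(1))\frac{\sqrt{t-1}}{r(r-1)}\,n^{3/2}.$$
This matches Theorem \ref{linupper}. \qed

\subsection{Proof of Theorem \ref{order}}

The upper bounds follow from \eqref{cliqueupper} and Theorem \ref{linupper}. For the lower bounds, let $q$ be a large prime. Fix pairwise independent vectors $v_1,\dots,v_r\in\F_q^2$, and put $d_{ij}=\det(v_i,v_j)$. Color the $q+1$ lines through the origin independently and uniformly with colors from $[r]$, and give each nonzero vector the color of its line.

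Let $\cH$ be the hypergraph on $\F_q^2\setminus\{0\}$ consisting of the sets $\{Av_1,\dots,Av_r\}$, where $A\in\mathrm{SL}_2(\F_q)$ and $Av_i$ has color $i$ for every $i$. Two vertices of a hyperedge determine $A$, so $\cH$ is linear. For some coloring, $|\cH|\ge(q^3-q)/r^r$.

In the shadow, adjacent vertices $x$ and $z$ have different colors $i$ and $k$, and satisfy $\det(x,z)=d_{ik}\ne0$. Two vertices of different colors are linearly independent. So they have at most one common neighbor in each of the other $r-2$ colors. If distinct vertices $x$ and $y$ both have color $i$, then a common neighbor $z$ satisfies $\det(x-y,z)=0$. This determines the line of $z$ and hence its color $k$, and then $\det(x,z)=d_{ik}$ determines $z$. So the shadow has codegree at most $r-2\le t-1$. It contains at least $|\cH|$ copies of $K_r$.

Finally, let $xyz$ be a triangle in the shadow. Then $z$ is the only common neighbor of $x$ and $y$ in its color, so it lies in the hyperedge containing $x$ and $y$. By linearity, $\cH$ has no Berge-$C_3$. \qed

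\section{Remarks}\label{remarks}

Several questions are left open.

\medskip

$\bullet$ For $r\ge4$, Theorem \ref{main} gives the exact constant only when $\lambda_r$ divides $t-1$. We made no attempt to minimize $\lambda_r$, and we expect that divisibility is not needed for large $t$.

\begin{conjecture}
For every $r\ge4$ and every sufficiently large $t$,
$$ex_r(n,\{C_2,K_{2,t}\})=(1+o(1))\frac{\sqrt{t-1}}{r(r-1)}n^{3/2}.$$
\end{conjecture}

$\bullet$ For fixed $r\ge4$ and $t\ge r+1$, we have not proved that $ex_r(n,K_{2,t})/n^{3/2}$ converges. Corollary \ref{berge} identifies its upper limit when $t$ is a prime power. When $t-1$ is an odd prime power, Theorem \ref{cliques}(a) shows that its lower limit is at least
$$\frac{t+1-r}{\sqrt{t(t-1)}}\,c_{r,t}.$$

$\bullet$ The space $\F_q^s$ has $q^{s(s+1)/2}$ infinitesimal motions, which agrees with the exponent in Theorem \ref{as}. However, for $s\ge4$ the analogue of the graph in Theorem \ref{k3t} has too many degenerate $s$-sets for our deletion argument. The question of Zhang and Ge remains open in this range.

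\end{document}
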